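\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exple}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\um}{\underline{m}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the continuity of option prices in incomplete models: the role of short sales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the models at which option prices given by an $f$-divergence minimal equivalent martingale measure are continuous for convergence in law. Continuity holds if and only if the associated optimal portfolio never sells short and, for divergences of Hellinger type, never borrows. The result covers multidimensional semimartingales with jumps, approximated together with their characteristics in continuous or discrete time. For one exponential L\'evy asset and a superlinear divergence, it says that prices are continuous exactly when the risk premium is non-negative. The main step is to show that every martingale measure of finite divergence in the limiting model is a limit of martingale measures of the approximating models.
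\end{abstract}

\section{Introduction and main results}

Models with jumps or stochastic volatility describe returns better than the Black-Scholes model, but they are incomplete. To price an option one has to select a martingale measure, and a standard choice is the one closest to the physical measure in entropy or in another $f$-divergence. The model itself is never known exactly. It is recalibrated as data arrive, and it is often replaced by a lattice for computation. One therefore wants to know at which models the resulting prices depend continuously on the model.

Cawston and Vostrikova \cite{CV} studied this problem for one exponential L\'evy asset. For the entropy and for $f(y)=y^q$, $q>1$, where the minimal measure is explicit, they gave conditions on the approximating sequence which ensure convergence of prices. They also showed by examples that prices can converge to a wrong limit.

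The more general results known to us restrict either the limit or the mode of convergence. Hubalek and Schachermayer \cite{HS} treat complete limits. Kreps and Schachermayer \cite{KS} treat bounded random walks tending to the Black-Scholes model. Bayraktar, Dolinsky and Guo \cite{BDG} allow incomplete limits, but require continuous paths and assume that the martingale measures of the limit can be approximated. The results of \cite{LZ}, \cite{BK}, \cite{Kar} concern continuous prices on a fixed probability space, those of \cite{V} concern equivalent physical measures, and \cite{P} deals with the F\"ollmer-Schweizer measure.

In this article we give a necessary and sufficient condition for continuity. It holds in any dimension, for divergences whose minimal measure is not explicit, and beyond L\'evy processes. The condition is that the optimal portfolio of the limiting model takes no short position. It is known that discretisation or rare events can act as portfolio constraints (cf. \cite{Kar}, \cite{KP}, \cite{T}, \cite{BDG}). We show that, in the setting below, nothing else can cause a discontinuity.

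We fix a maturity $T>0$ and integers $1\leq d\leq d'$. The market is driven by an $\R^{d'}$-valued process $X$ with $X_0=0$. The discounted prices are $S^i=\exp(X^i)$, $i\leq d$, and the other coordinates are non-traded factors. We identify $\R^d$ with the span of the first $d$ unit vectors $e_1,\dots,e_d$, and put $\mathbf 1=e_1+\dots+e_d$ and $r(x)=(e^{x_i}-1)_{i\leq d}$.

Let $\tau=(b,c,\nu)$ be a L\'evy triplet on $\R^{d'}$ for a continuous truncation function $h$. If $g$ is bounded, continuous and $C^2$ near $0$, we write
$$\tau(g)=b\cdot\nabla g(0)+\tfrac12\,{\rm tr}(c\nabla^2g(0))+\int[g(x)-g(0)-h(x)\cdot\nabla g(0)]\,\nu(dx).$$
L\'evy processes converge in law if and only if all the numbers $\tau(g)$ converge (\cite{JS}, VII.2.9), and we give triplets this topology. We call $\tau$ \emph{regular} if, for a L\'evy process $X$ with this triplet and $R^i=\int dS^i/S^i_-$, there is no $v\in\R^d\setminus\{0\}$ such that $v\cdot R$ is non-decreasing. This excludes arbitrage and redundant assets. For $d=d'=1$ it means that $X$ is not monotone. A limit of subordinators is a subordinator, so the set $\mathcal T$ of regular triplets is open, hence Polish.

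A \emph{model} consists of a stochastic basis $(\Omega,\F,(\F_t)_{t\leq T},P)$ with $\F_0$ trivial, a time step $\delta\geq0$, and an adapted c\`adl\`ag process $(X,\tau)$ with values in $\R^{d'}\times\mathcal T$, of one of two kinds.
\begin{itemize}
\item If $\delta=0$, $X$ is a semimartingale with differential characteristics $\tau_{t-}$. We put $A_t=t$.
\item If $\delta>0$, the filtration and $(X,\tau)$ are constant on the intervals $[k\delta,(k+1)\delta[$, and $\delta\tau_{k\delta}(g)=E[g(\Delta X_{(k+1)\delta})-g(0)\,|\,\F_{k\delta}]$ for $(k+1)\delta\leq T$. We put $A_t=\delta\lfloor t/\delta\rfloor$.
\end{itemize}
A \emph{martingale measure} is a probability $Q\ll P$ under which $S$ is a local martingale. Expectations without a subscript refer to the physical measure of the model in question.

Let $f:[0,\infty[\to\R$ be continuous, strictly convex and differentiable on $]0,\infty[$, and put $f(Q|P)=Ef(dQ/dP)$. We make the usual growth assumption
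\begin{equation}\label{dbl}
\Phi(2y)\leq C\Phi(y),\qquad\mbox{where }\Phi(y)=1+y+(f(y)-f(0))^+.
\end{equation}
We call $f$ \emph{superlinear} if $f'(\infty)=\infty$, as for $y\ln y$ and $y^q$, $q>1$. Otherwise we subtract a linear function, which does not change the minimal measure, so that $f'(\infty)=0$. We then call $f$ \emph{sublinear}. In this case $f$ is decreasing and $\Phi(y)=1+y$. The Hellinger integrals $f(y)=-y^q$, $0<q<1$, are of this type.

We assume that each model has an equivalent martingale measure whose density process $Z^0$ satisfies
\begin{equation}\label{R}
E[\Phi(yZ^0_T/Z^0_\sigma)\,|\,\F_\sigma]\leq C_0\Phi(y)
\end{equation}
for all $y\geq0$ and all stopping times $\sigma\leq T$. For sublinear $f$ this is only the absence of arbitrage. For $y^q$ and $y\ln y$ it is the classical reverse H\"older inequality (cf. \cite{GRh}).

The \emph{limiting model} always has $\delta=0$ and the augmented natural filtration of $X$, and all its local martingales have the representation property relative to $X$. This is so for L\'evy processes, and whenever the characteristics determine the law of $X$ (\cite{JS}, III.4.29). We say that a sequence of models \emph{converges} to it if $\delta_n\to0$, if (\ref{R}) holds with one constant $C_0$, and if
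\begin{equation}\label{conv}
(X^n,\tau^n)\Rightarrow(X,\tau)\quad\mbox{in }D([0,T];\R^{d'}\times\mathcal T).
\end{equation}
Here $\Rightarrow$ denotes convergence in law under the physical measures. For L\'evy processes, or random walks with $\delta_n\to0$, tending to a regular L\'evy process, all of this follows from $X^n\Rightarrow X$ (see Remark \ref{levy}). For general processes, convergence of prices in law is known to be insufficient, even for the following theorem (cf. \cite{BDG}, Section 3).

\begin{theorem}\label{t1}
Consider a converging sequence of models, and let $Q$ be any martingale measure of the limiting model with $f(Q|P)<\infty$. Then there are equivalent martingale measures $Q^n$ such that
$$\Big(X^n,\frac{dQ^n}{dP^n}\Big)\Rightarrow\Big(X,\frac{dQ}{dP}\Big)\qquad\mbox{and}\qquad f(Q^n|P^n)\to f(Q|P).$$
\end{theorem}

With a sublinear $f$, this applies to all martingale measures. It therefore proves, for our models, the approximation property which is assumed in \cite{BDG}.

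We now turn to minimal measures. Let $m(P)$ be the infimum of $f(Q|P)$ over martingale measures. It is finite by (\ref{R}). If it is attained, the minimiser is unique and is called \emph{$f$-minimal}. We do not require minimisers in the approximating models. Martingale measures $Q^n$ are called \emph{asymptotically minimal} if $f(Q^n|P^n)-m(P^n)\to0$, and the question is whether
\begin{equation}\label{price}
\lim_{n\to\infty}E_{Q^n}g(X^n)=E_Q\,g(X)
\end{equation}
for all bounded continuous payoffs $g$ on $D([0,T];\R^{d'})$, where $Q$ is $f$-minimal.

If $Q$ is $f$-minimal and equivalent to $P$, then (cf. \cite{GR} and Lemma \ref{Lrep})
\begin{equation}\label{W}
W_t:=E_Q[-f'(dQ/dP)\,|\,\F_t]=W_0+\int_0^t\varphi_s\cdot dS_s.
\end{equation}
We call $\varphi$ the \emph{optimal portfolio}, since $W_T$ is the optimal terminal wealth for the utility $U(x)=\inf_y(f(y)+xy)$ and the capital $W_0$.

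We need a second minimisation problem, which is the usual dual problem under a ban on short sales (cf. \cite{JK}). Let $\mathcal D$ be the set of non-negative c\`adl\`ag processes $Z$ with $Z_0\leq1$ such that $Z,ZS^1,\dots,ZS^d$ are supermartingales. For superlinear $f$ we also require $EZ_T=1$. In that case $\mathcal D$ consists of the density processes of the \emph{supermartingale measures} for $S$. We put
$$\um(P)=\inf_{Z\in\mathcal D}Ef(Z_T)\ \leq\ m(P).$$
Finally, the \emph{test sequence} of a limiting model is $X^n=X+J^n$. Here $J^n$ is an independent compound Poisson process with L\'evy measure
\begin{equation}\label{test}
\frac1n\Big(\ep_{-n\mathbf 1}+\sum_{i=1}^d\int_0^\infty \ep_{ue_i}\,e^{-u}du\Big),
\end{equation}
and $\ep_x$ is the Dirac mass at $x$. If $X$ is a L\'evy process, so is $X^n$.

\begin{theorem}\label{t2}
Consider a converging sequence of models and asymptotically minimal measures $Q^n$.
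\begin{enumerate}
\item We have $\um(P)\leq\liminf m(P^n)\leq\limsup m(P^n)\leq m(P)$. The test sequence converges, and for it $m(P^n)\to\um(P)$.
\item Let $Q$ be $f$-minimal. Then (\ref{price}) holds if and only if $m(P^n)\to m(P)$. Suppose that it holds, that the $Q^n$ are $f$-minimal, and that $Q^n\sim P^n$ and $Q\sim P$. Then $(X^n,\varphi^n)\Rightarrow(X,\varphi)$, where portfolios are given the topology of convergence in Lebesgue measure.
\item Let $f$ be superlinear. The laws of $X^n$ under $Q^n$ are tight, and each limit point $Q^*$ is a supermartingale measure with $f(Q^*|P)\leq\limsup m(P^n)$. Put $f^*(u)=\sup_y(uy-f(y))$ and $\xi_n=\sup_t|r(\Delta X^n_t)|$. If $(f^*(\lambda\xi_n))_{n\geq1}$ is uniformly integrable for each $\lambda>0$, then the $f$-minimal measure exists and (\ref{price}) holds.
\end{enumerate}
\end{theorem}

\begin{rem}
Suppose that $S$ is a true $Q$-martingale. Then (\ref{price}) extends to continuous payoffs with $|g|\leq C(1+\xi)$, where $\xi=\sum_i\int S^i_t\,\pi(dt)$ and $\pi$ is a finite measure. Indeed $E_{Q^n}\xi\leq E_Q\xi$, which gives uniform integrability. This covers the European, Asian and lookback options listed in \cite{CV}. If moreover $f$ is superlinear, convergence of the European puts of maturity $T$ already implies (\ref{price}). It forces $E_{Q^*}S^i_T=1$, so $Q^*$ is a martingale measure, and then $Q^*=Q$ by minimality. We also note that convergence of optimal portfolios, obtained in part 2 for our setting, was raised as an open question in \cite{BDG}.
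\end{rem}

We say that \emph{prices are continuous} at a limiting model if (\ref{price}) holds for every sequence of models converging to it and all asymptotically minimal $Q^n$. The main result is the following.

\begin{theorem}\label{t3}
Assume that the limiting model has an $f$-minimal measure $Q$. The following are equivalent.
\begin{itemize}
\item[(a)] Prices are continuous at this model.
\item[(b)] (\ref{price}) holds along the test sequence.
\item[(c)] $\um(P)=m(P)$.
\end{itemize}
If $Q\sim P$, they are also equivalent to:
\begin{itemize}
\item[(d)] $dt\times dP$-a.e., the optimal portfolio satisfies $\varphi^i\geq0$ for all $i$ and, when $f$ is sublinear, $\varphi\cdot S_-\leq W_-$.
\end{itemize}
\end{theorem}

For a single L\'evy asset, the criterion is the same for all superlinear divergences.

\begin{theorem}\label{t4}
Let $d=d'=1$, let $X$ be a non-monotone L\'evy process and let $f$ be superlinear. Let $\mu=T^{-1}\ln ES_T\in\,]-\infty,\infty]$ be the risk premium. If the $f$-minimal measure exists, which is always so when $0\leq\mu<\infty$, then
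$$\mbox{prices are continuous}\quad\Longleftrightarrow\quad\mu\geq0.$$
If $\mu<0$, the prices along the test sequence converge to the physical expectations $E_P\,g(X)$.
\end{theorem}

\begin{rem}
Our assumptions include $f(0)<\infty$, which means that $U$ is bounded above. The divergences $-\ln y$ and $y^q$, $q<0$, are thus not covered. Example \ref{ex3} shows that Theorem \ref{t3} is false for $f(y)=1/y$.
\end{rem}

\section{Proof of Theorem \ref{t1}}

We first construct smooth solutions of the martingale equation which depend continuously on the triplet. We show that they are dense in the limiting model, and then carry them over to the approximating models.

The function $\Phi$ is convex and increasing. By (\ref{dbl}) there are $C$ and $p\geq1$ such that
\begin{equation}\label{Phi}
|f|\leq C\Phi,\qquad\Phi(yz)\leq C(1\vee z)^p\,\Phi(y).
\end{equation}
In particular, $f(Q|P)<\infty$ if and only if $E\Phi(dQ/dP)<\infty$. On a compact set of triplets, $|\tau(g)|$ is bounded by a constant times the sum of $\sup|g|$ and the $C^2$ norm of $g$ on a fixed ball around $0$. Hence $\tau(g)$ is jointly continuous in $(\tau,g)$.

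Let $\mathcal H$ be the separable Banach space of $C^2$ functions $\psi$ on $\R^{d'}$ with $\psi(0)=0$ which vanish at infinity together with their first two derivatives. We fix a dense sequence $(\psi_j)_{j\geq0}$ in $\mathcal H$, and put
$$w(x)=e^{-|x|^2},\qquad\chi=wr\in\mathcal H^d.$$
Gaussian damping of the jumps is a classical way of producing one martingale measure (cf. \cite{CT}, Chapter 9). We use it to approximate all of them.

A \emph{pair} for the triplet $\tau$ consists of $\beta\in\R^{d'}$ and a Borel function $Y>0$ with
$$\int(\sqrt Y-1)^2d\nu+\int_{|x|>1}|r|Yd\nu<\infty.$$
By the Cauchy-Schwarz inequality, $|r||Y-1|$ is then integrable on $\{|x|\leq1\}$. The \emph{drift} of the pair is the vector
$$D_i(\beta,Y)=b_i+\tfrac12c_{ii}+(c\beta)_i+\int(r_iY-h_i)\,d\nu,\qquad i\leq d.$$
A function $Y=we^\psi$ with $\psi\in\mathcal H$ is always paired with $\beta=\nabla Y(0)$. Its drift is then $\tau(rY)$.

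\begin{lemma}\label{L1}
Let $\tau\in\mathcal T$. For every pair, the Jacobian of the map $\theta\mapsto D(\beta+\theta,Ye^{\theta\cdot\chi})$ on $\R^d$ is positive definite. If $Y=we^\psi$, this map has a unique zero $\theta(\tau,\psi)$, which is continuous on $\mathcal T\times\mathcal H$.
\end{lemma}

\begin{proof}
The Jacobian is
\begin{equation}\label{Gam}
\Gamma_{ik}=c_{ik}+\int wr_ir_kYe^{\theta\cdot\chi}d\nu .
\end{equation}
If $v\cdot\Gamma v=0$, the L\'evy process $v\cdot R$ has neither a Gaussian part nor jumps. Then $v\cdot R$ or $-v\cdot R$ is non-decreasing, so $v=0$.

For $Y=we^\psi$, the map is the gradient of the strictly convex function $\Psi(\theta)=\tau(e^{\psi+\theta\cdot\chi})$. For $v\neq0$,
$$\frac{d}{ds}\Psi(sv)=v\cdot\tau(rY)+s\,v\cdot cv+\int(v\cdot r)\,(e^{sw\,v\cdot r}-1)\,Yd\nu .$$
As $s\to\infty$ this tends to $+\infty$, unless $v\cdot cv=0$, $v\cdot r\leq0$ $\nu$-a.e. and $\int|v\cdot r|Yd\nu<\infty$. In that case $v\cdot R$ has finite variation and no positive jumps, and the limit $v\cdot\tau(rY)-\int(v\cdot r)Yd\nu$ is its slope between jumps. This slope is positive, since otherwise $-v\cdot R$ would be non-decreasing. So $\Psi$ tends to infinity along every ray and has a unique minimiser. As $\Psi$ is convex in $\theta$ and continuous in $(\tau,\psi)$, the minimiser is continuous.
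\end{proof}

We put
$$Y^{\tau,j}=w\exp(\psi_j+\theta(\tau,\psi_j)\cdot\chi),\qquad G=(\Phi-\Phi(2))^+.$$

\begin{lemma}\label{L2}
Let $\tau\in\mathcal T$, and let $(\beta,Y)$ be a pair with zero drift and $\int G(Y)d\nu<\infty$. Put $\beta^j=\nabla Y^{\tau,j}(0)$ and
$$\rho(j)=(\beta^j-\beta)\cdot c(\beta^j-\beta)+\int\big[(\sqrt{Y^{\tau,j}}-\sqrt Y)^2+|G(Y^{\tau,j})-G(Y)|\big]d\nu .$$
Then $\inf_j\rho(j)=0$.
\end{lemma}

\begin{proof}
For integers $k>2|\beta|$, let $Y_k$ be equal to $1+\beta\cdot x$ on $\{|x|<1/k\}$, to $(Y\wedge k)\vee(w/k)$ on $\{1/k\leq|x|\leq k\}$, and to $w$ elsewhere. Then
\begin{equation}\label{Yk}
\int\big[(\sqrt{Y_k}-\sqrt Y)^2+|G(Y_k)-G(Y)|+|r||Y_k-Y|\big]d\nu\to0 .
\end{equation}
Indeed the integrand tends to $0$ and is dominated by a multiple of
$$(\sqrt Y-1)^2+G(Y)+|r||Y-1|I_{\{|x|\leq1\}}+|r|YI_{\{|x|>1\}}+|x|^2\wedge1.$$
The function $\ln(Y_k/w)$ is bounded, has compact support, and is smooth outside an annulus of finite $\nu$-measure. We approximate it in $\nu$-measure by uniformly bounded smooth functions, without changing it near $0$ or near infinity. By bounded convergence, we may thus assume in (\ref{Yk}) that $Y_k=we^{\tilde\psi_k}$ with $\tilde\psi_k\in\mathcal H$ and $\nabla Y_k(0)=\beta$.

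Write $D_k(\theta)=D(\beta+\theta,Y_ke^{\theta\cdot\chi})$, and define $D(\theta)$ in the same way from $Y$. By (\ref{Yk}), $D_k\to D$ locally uniformly. Since $D(0)=0$, Lemma \ref{L1} gives $\theta\cdot D(\theta)>0$ on each sphere $|\theta|=\ep$. The same then holds for $D_k$ when $k$ is large, and by monotonicity the zero of $D_k$ lies inside the sphere. Hence $\theta(\tau,\tilde\psi_k)\to0$.

By continuity of $\theta$, there are indices $j_k$ such that $Y^{\tau,j_k}=Y_ke^{\eta_k}$ with $\eta_k\to0$ in $\mathcal H$. In particular $\beta^{j_k}\to\beta$. Along a subsequence, the integrand in $\rho(j_k)$ tends to $0$ $\nu$-a.e. For large $k$ we have $G(Y_ke^{\eta_k})\leq C\Phi(Y_k)I_{\{Y_k>3/2\}}$, so this integrand is at most a multiple of
$$(\sqrt{Y_k}-\sqrt Y)^2+(\sqrt Y-1)^2+G(Y_k)+G(Y)+|x|^2\wedge1.$$
This bound converges in $L^1(\nu)$, and therefore $\rho(j_k)\to0$ along the subsequence.
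\end{proof}

We now build processes from the functions $Y^{\tau,j}$. Let $g$ be $C^2$ with $g(0)=0$, and let $\tilde g$ be $g$ minus its second order Taylor polynomial at $0$. With the notation of \cite{CR}, we put
$$g\circ X=\nabla g(0)\cdot X+\tfrac12\sum_{i,k}\partial_{ik}g(0)[X^i,X^k]+\sum_{s\leq\cdot}\tilde g(\Delta X_s).$$
An \emph{elementary index} is a process $j$ which is constant on the intervals $]t_l,t_{l+1}]$ of a finite deterministic partition, and whose value there is a function of finitely many $X_s$, $s\leq t_l$, with finite range in $\mathbb N$. We require that, in the limiting model, these functions be a.s. continuous and that the interior points $t_l$ not be fixed discontinuities of $\tau$.

An elementary index can be used in any model. We put $Y_t=Y^{\tau_{t-},j_t}$ and
$$L=(\ln w)\circ X+\sum_l\int I_{\{j=l\}}\,d(\psi_l\circ X)+\int\theta(\tau_-,\psi_j)\cdot d(\chi\circ X),$$
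$$Z[j]=e^L\Big/\mathcal E\Big(\int\tau_{t-}(Y_t)\,dA_t\Big),$$
where $\mathcal E$ is the stochastic exponential. If $\delta>0$, $Z[j]$ is the product of the factors $Y_t(\Delta X_t)$, each divided by its conditional expectation. If $\delta=0$, It\^o's formula shows that it is the exponential local martingale with Girsanov parameters $(\nabla Y_t(0),Y_t)$. Since $\tau_{t-}(rY_t)=0$, in both cases $Z[j]$ and $Z[j]S^i$ are positive local martingales.

To control large jumps, we write $V^K(Z)$ for the compensator of
$$\sum_{t\leq\cdot}\big(\Phi(Z_t/Z_{t-})-K\big)^+,\qquad K\geq\Phi(2).$$

\begin{lemma}\label{L3}
In the limiting model, let $Z$ be the density process of an equivalent martingale measure $Q$ with $E\Phi(Z_T)<\infty$. Then $V^K(Z)_T$ is finite and tends to $0$ a.s. as $K\to\infty$. Moreover, there are elementary indices $j^k$ such that, in probability,
$$\sup_{t\leq T}|Z[j^k]_t-Z_t|\to0,\qquad V^K(Z[j^k])_T\to V^K(Z)_T\quad\mbox{for all }K.$$
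\end{lemma}

\begin{proof}
By the representation property, $Z$ is the exponential local martingale given by the Girsanov parameters $(\beta_t,Y_t)$ of $Q$. They form a pair with zero drift $dt\times dP$-a.e., and $\beta\cdot c\beta+\int(\sqrt Y-1)^2d\nu$ is a.s. integrable on $[0,T]$ (\cite{JS}, III.3.24, III.5.19 and II.1.33).

The process $\sum G(Z_t/Z_{t-})$ has finitely many non-zero terms. Stop it at the first time $\sigma$ when it exceeds $k$ or $Z$ falls below $1/k$. Its last jump is at most $\Phi(kZ_\sigma)$, which is integrable by (\ref{Phi}) and Jensen's inequality. So it is locally integrable, and $\int_0^T\!\int G(Y_t)d\nu_tdt<\infty$. Since $V^K(Z)_T=\int_0^T\!\int(\Phi(Y_t)-K)^+d\nu_tdt$, the first assertion follows.

Define the predictable processes $\rho_t(j)$ as in Lemma \ref{L2}. Each is a.s. integrable on $[0,T]$, because the path of $\tau$ is relatively compact in $\mathcal T$. Let $j_t$ be the least index with $\rho_t(j)<1/k$. Replace it by $0$ where it exceeds a large constant. Then replace it by an elementary index which differs from it only on a set of small $dt\times dP$-measure. This is possible because $X$ generates the filtration. By dominated convergence, both changes affect $\int\rho_t(j_t)dt$ arbitrarily little in probability. We thus get elementary indices with
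\begin{equation}\label{rho}
\int_0^T\rho_t(j^k_t)\,dt\to0\quad\mbox{in probability.}
\end{equation}
Since $(\Phi-K)^+$ is a $1$-Lipschitz function of $G$, this gives the convergence of $V^K$.

Let $M=(Z[j^k]/Z)^{1/2}$, write $(\beta',Y')$ for the parameters of $Z[j^k]$, and consider the Hellinger process
$$\gamma=\int\Big[\tfrac18(\beta'-\beta)\cdot c(\beta'-\beta)+\tfrac12\int(\sqrt{Y'}-\sqrt Y)^2d\nu\Big]dt.$$
Both $M^2$ and $Me^\gamma$ are positive $Q$-local martingales. Up to the time when $\gamma$ reaches $\ep$, the second moments of $Me^\gamma$ at stopping times are therefore at most $e^{2\ep}$. By Doob's inequality, $E_Q\sup(Me^\gamma-1)^2\leq4(e^{2\ep}-1)$ on this interval. By (\ref{rho}), $\gamma_T\to0$ in probability. Hence $M\to1$ uniformly in probability.
\end{proof}

\begin{lemma}\label{L4}
For a converging sequence of models and an elementary index $j$,
$$\big(X^n,Z^n[j],(V^K(Z^n[j])_T)_K\big)\Rightarrow\big(X,Z[j],(V^K(Z[j])_T)_K\big),$$
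where $K$ runs over the integers larger than $\Phi(2)$.
\end{lemma}

\begin{proof}
By (\ref{conv}), $\tau^n$ stays in a compact subset of $\mathcal T$ with probability arbitrarily close to $1$, uniformly in $n$. So the variations of the first characteristics of $X^n$ are tight, and $(X^n)$ is predictably uniformly tight (P-UT; \cite{JS}, VI.6). We use the following result (\cite{JS}, VI.6.22 and VI.6.26). If P-UT integrators converge in law jointly with c\`adl\`ag adapted processes $H^n$, then the integrals of $H^n_-$ and the quadratic variations converge jointly with them.

The conditions on $j$ ensure that its right-continuous version converges jointly with $(X^n,\tau^n)$. So does $[X^n,X^n]$. For each $\ep>0$, the function $\tilde g$ is the sum of a continuous function vanishing near $0$ and a function bounded by $\ep|x|^2$. The sum over the jumps of the first is a continuous functional of the path. That of the second is at most $\ep\,{\rm tr}[X^n,X^n]_T$. Hence finitely many processes $g\circ X^n$ also converge jointly. They are P-UT, since each differs from a linear function of $X^n$ by a process of tight variation. The result quoted above and the continuity of $\theta$ now give the convergence of $L^n$.

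Outside events of vanishing probability, the logarithm of the denominator of $Z^n[j]$ and the process $V^K(Z^n[j])$ are of the form $\int F_{\delta_n}(\tau^n_{t-},j_t)\,dA^n_t$. With $Y=Y^{\tau,j}$, the functions $F_\delta(\tau,j)$ are respectively
$$\delta^{-1}\ln(1+\delta\tau(Y))\qquad\mbox{and}\qquad\int\Big(\Phi\Big(\frac{Y}{1+\delta\tau(Y)}\Big)-K\Big)^+d\nu,$$
where the first is read as $\tau(Y)$ if $\delta=0$. In both cases $F_0$ is continuous and $F_\delta\to F_0$ uniformly on compact sets. Since $A^n_t\to t$ uniformly, these terms converge too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $Z$ be the density process of $Q$. By mixing with $Z^0$ and a diagonal argument, we may assume $Q\sim P$. Lemmas \ref{L3} and \ref{L4} and another diagonal argument give positive local martingales $Z^n$, with $Z^n_0=1$, such that the $Z^nS^n$ are local martingales and
\begin{equation}\label{joint}
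\big(X^n,Z^n,(V^K(Z^n)_T)_K\big)\Rightarrow\big(X,Z,(V^K(Z)_T)_K\big).
\end{equation}
We now modify $Z^n$ to obtain the required integrability.

Fix $\ep>0$. Let $\sigma$ and $\sigma_n$ be the first times when $Z$ and $Z^n$ exceed a level $M>1$, with $\inf\emptyset=\infty$. We take $M$ so large that $E[\Phi(Z_T);\sigma\leq T]<\ep$. By Jensen's inequality, $E[\Phi(Z_\sigma);\sigma\leq T]<\ep$ as well. Avoiding countably many levels, we may assume that $(I_{\{\sigma\leq T\}},Z_{\sigma\wedge T})$ is an a.s. continuous functional of $Z$ (\cite{JS}, VI.2.11--12). Choose successively $C_M$, $\eta$ and $K$ such that
$$\Phi(My)\leq C_M\Phi(y),\qquad (C_M+\Phi(M))\,\eta<\ep,\qquad P(V^K(Z)_T\geq\eta)<\eta.$$

The process $V^K(Z^n)$ is continuous if $\delta_n=0$, and is known one step ahead if $\delta_n>0$. So for large $n$ there is a stopping time $\varrho_n\leq T$ such that $V^K(Z^n)_{\varrho_n}\leq\eta$, $P^n(\varrho_n<T)<\eta$, and $Z^n$ stopped at $\varrho_n$ is a martingale. Put $\varsigma_n=\sigma_n\wedge\varrho_n$ and
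$$\zeta^n=Z^n_{\varsigma_n}\,Z^{0,n}_T/Z^{0,n}_{\varsigma_n},$$
where $Z^{0,n}$ is the process in (\ref{R}). Then $\zeta^n$ is the density of an equivalent martingale measure. Outside the event $B_n=\{\sigma_n\leq\varrho_n\}\cup\{\varsigma_n<T\}\in\F^n_{\varsigma_n}$, we have $\zeta^n=Z^n_T\leq M$. On $\{\sigma_n\leq\varrho_n\}$ we have $Z^n_{\sigma_n-}\leq M$, so
$$\Phi(Z^n_{\sigma_n})\leq\Phi(Z^n_{\sigma_n})\wedge(C_MK)+C_M\big(\Phi(Z^n_{\sigma_n}/Z^n_{\sigma_n-})-K\big)^+ .$$
On the rest of $B_n$ we have $\varrho_n<T$ and $Z^n_{\varsigma_n}\leq M$. By (\ref{R}) and (\ref{joint}), therefore,
$$\limsup_nE[\Phi(\zeta^n);B_n]\leq C_0\big(E[\Phi(Z_\sigma);\sigma\leq T]+C_M\eta+\Phi(M)\eta\big)\leq2C_0\ep.$$
Since $\Phi\geq1$, the same bound holds for $\limsup P^n(B_n)$. Moreover
$$\limsup_nE[\Phi(\zeta^n);B_n^c]\leq\lim_nE\Phi(Z^n_T\wedge M)\leq E\Phi(Z_T).$$
Letting $\ep$ tend to $0$ slowly with $n$, we obtain densities such that $(X^n,\zeta^n)\Rightarrow(X,Z_T)$ and $\limsup E\Phi(\zeta^n)\leq E\Phi(Z_T)$. The variables $\Phi(\zeta^n)$ are then uniformly integrable, and $Ef(\zeta^n)\to Ef(Z_T)$ by (\ref{Phi}).
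\end{proof}

\begin{rem}\label{levy}
Let $X^n$ be L\'evy processes, or random walks with $\delta_n\to0$, converging in law to a regular L\'evy process. Their triplets are constant and converge (\cite{JS}, VII.2--3), so they are regular for large $n$. For the constant index $0$, the martingale $Z^n[0]$ has independent multiplicative increments. Its $p$-th moments are bounded in $n$, because $\tau^n(Y^{\tau^n,0})$ and $\tau^n((Y^{\tau^n,0})^p)$ converge. By (\ref{Phi}), condition (\ref{R}) holds with one constant, as announced. Lemma \ref{L4} also shows that $Z[0]$ defines a pricing rule which is continuous at every regular L\'evy model. By Example \ref{ex1}, none of our divergences has this property.
\end{rem}

\section{Proof of Theorem \ref{t2}}

\begin{lemma}\label{Llow}
Let $X^n\Rightarrow X$, and let $Z^n$ be density processes of martingale measures with $\sup_nEf(Z^n_T)<\infty$. Every subsequence has a further subsequence along which $(X^n,Z^n_T)\Rightarrow(X,\zeta_T)$, where $E[\zeta_T|X]=Z^*_T$ for some $Z^*\in\mathcal D$ and
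$$Ef(Z^*_T)\leq\liminf Ef(Z^n_T).$$
For superlinear $f$, the variables $Z^n_T$ are uniformly integrable.
\end{lemma}

\begin{proof}
The last assertion is the de la Vall\'ee Poussin criterion. Let $\mathbb T$ be a countable dense subset of $[0,T]$ containing $T$. Along a subsequence, $(X^n,(Z^n_t)_{t\in\mathbb T})\Rightarrow(X,(\zeta_t)_{t\in\mathbb T})$.

Put $S^0=1$, and let $0\leq i\leq d$ and $s<t$ in $\mathbb T$. Let $H\geq0$ be a bounded continuous function of finitely many $X_u$, $u\leq s$, and let $k\geq0$ be continuous with compact support. Since $Z^nS^{n,i}$ is a supermartingale,
$$E[Z^n_tS^{n,i}_tH(X^n)k(Z^n_sS^{n,i}_s)]\leq E[Z^n_sS^{n,i}_sH(X^n)k(Z^n_sS^{n,i}_s)].$$
The integrand on the right is bounded. We apply Fatou's lemma on the left and then let $k\uparrow1$. This gives $E[\zeta_tS^i_tH]\leq E[\zeta_sS^i_sH]$. Also $E\zeta_sS^i_s\leq1$.

So $\tilde Z_t=E[\zeta_t|X_u,u\leq t]$ makes every $\tilde ZS^i$ a supermartingale on $\mathbb T$. Its right limits, together with $Z^*_T=\tilde Z_T$, define $Z^*\in\mathcal D$. In both cases $f^-(y)=o(y)$ at infinity, so the variables $f^-(Z^n_T)$ are uniformly integrable. The inequality now follows from Fatou's lemma and Jensen's inequality.
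\end{proof}

\begin{lemma}\label{Ltest}
The test sequence converges, and for it $\limsup m(P^n)\leq\um(P)$.
\end{lemma}

\begin{proof}
For $v\neq0$, the function $v\cdot r$ is negative on a set charged by (\ref{test}), so the triplets are regular. Since (\ref{test}) has mass $(d+1)/n$, (\ref{conv}) holds. Multiply the atom of (\ref{test}) by $1/(2-2e^{-n})$, and its other parts by $e^{-u}$. This makes each $\exp(J^{n,i})$ a martingale. The multipliers are at most $1$, so the ratios of the corresponding density process are at most $e^{(d+1)T}$. Its product with $Z^0$ thus satisfies (\ref{R}) uniformly in $n$.

Let $Z\in\mathcal D$ with $Ef(Z_T)<\infty$. We must show that $\limsup m(P^n)\leq Ef(Z_T)$. By mixing with $Z^0$, we may assume $Z>0$ and $Z_->0$. Write $Z=NB$, where $N$ is a positive local martingale with $N_0=1$, and $B\leq1$ is positive, predictable and non-increasing (\cite{JS}, II.8.21). Let $\sigma\leq T$ be such that $N$ stopped at $\sigma$ is a martingale. For superlinear $f$ we have $B=1$, and we take $\sigma=T$.

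Under $N_\sigma\cdot P$, the process $BS^i$ is a supermartingale on $[0,\sigma]$. So $S^i$ is special there, and by Girsanov's theorem its drift has the form $S^i_-a^idt$. The supermartingale property means that $dB+Ba^idt\leq0$. With $\lambda=\max_i(a^i)^+$, we get
\begin{equation}\label{B}
B_\sigma\leq\exp\Big(-\int_0^\sigma\lambda_tdt\Big).
\end{equation}
For superlinear $f$ we have $\lambda=0$.

We use $J^n$ to cancel these drifts. Define $u^i_t\geq0$ by
$$\frac1n\int_0^{u^i_t}(1-e^{-u})\,du=\lambda_t-a^i_t,$$
and put
$$\tilde\nu_t=I_{\{t\leq\sigma\}}\Big(\frac{\lambda_t}{1-e^{-n}}\,\ep_{-n\mathbf 1}+\frac1n\sum_i\int_0^{u^i_t}\ep_{ue_i}e^{-u}du\Big).$$
Then $\int r_i\,d\tilde\nu_t=-a^i_t$ on $[0,\sigma]$. For a fixed path of $X$, let $\Lambda^n$ be the density process which gives $J^n$ the jump intensity $\tilde\nu_t$. For that path, $\Lambda^n$ and $\Lambda^n\exp(J^{n,i}+\int_0^{\cdot\wedge\sigma}a^idt)$ are martingales.

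Let $\bar N_t=N_{t\wedge\sigma}Z^0_{t\vee\sigma}/Z^0_\sigma$. This is a martingale, and $\bar NS^i\exp(-\int_0^{\cdot\wedge\sigma}a^idt)$ is a local martingale. Integrating first over $J^n$ and then over $X$, we see that $\bar N\Lambda^n$ is a martingale and that $\bar N\Lambda^nS^{n,i}$ is a local martingale. Hence $m(P^n)\leq Ef(\bar N_T\Lambda^n_T)$.

With probability tending to $1$, $J^n$ has no jump. Thus $\Lambda^n_T\to\exp(-\int_0^\sigma\lambda_tdt)$ in probability. For superlinear $f$ we have $\bar N_T=Z_T$ and $\Lambda^n_T\leq e^{(d+1)T}$, and we conclude by dominated convergence. A sublinear $f$ is decreasing and bounded above, so Fatou's lemma and (\ref{B}) give
$$\limsup m(P^n)\leq Ef(Z_\sigma Z^0_T/Z^0_\sigma).$$
We let $P(\sigma=T)\to1$ and apply Fatou's lemma again.
\end{proof}

Convexity gives $f(z)-f(0)\leq zf'(z)\leq f(2z)-f(z)$ and $yf'(z)\leq f(y)-f(z)+zf'(z)$. Hence
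\begin{equation}\label{young}
|zf'(z)|\leq C\Phi(z),\qquad yf'(z)^+\leq C(\Phi(y)+\Phi(z)).
\end{equation}
From now on, $T_k$ is the minimum of $T$ and the first time when $|S|>k$. Under a martingale measure, $S$ stopped at $T_k$ is a true martingale. We only use levels $k>|S_0|$ for which, in the limiting model, $T_k$ and the stopped path are a.s. continuous functionals of $X$. An \emph{elementary gain} is a linear combination of variables $H(S^i_{t\wedge T_k}-S^i_{s\wedge T_k})$, where $s<t$ and $H$ is a bounded continuous function of finitely many $X_u$, $u\leq s$. The next lemma is essentially due to Goll and R\"uschendorf \cite{GR}.

\begin{lemma}\label{Lrep}
Let $Q\sim P$ be $f$-minimal, with density process $Z$, and let $W_T=-f'(Z_T)$. Then
\begin{equation}\label{foc}
E[Z'_TW_T]\leq E[Z_TW_T]=W_0
\end{equation}
for the density $Z'$ of every martingale measure of finite divergence. If $\um(P)=m(P)$, this holds for all $Z'\in\mathcal D$ with $E\Phi(Z'_T)<\infty$. Furthermore (\ref{W}) holds and, in the limiting model, $W_T-W_0$ is an $L^1(Q)$-limit of elementary gains.
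\end{lemma}

\begin{proof}
By (\ref{young}), $Z_TW_T$ and $(Z'_TW_T)^-$ are integrable. The quotients $[f(Z_T+\ep(Z'_T-Z_T))-f(Z_T)]/\ep$ have non-negative means and decrease to $-W_T(Z'_T-Z_T)$ as $\ep\downarrow0$. This gives (\ref{foc}).

Let $\eta$ be bounded and $Q$-orthogonal to constants and to elementary gains. For small $\ep$, the measures $(1\pm\ep\eta)\cdot Q$ are martingale measures, so $E_Q[\eta W_T]=0$ by (\ref{foc}). The last assertion follows from the Hahn-Banach theorem. By Yor's theorem (\cite{Y}; see \cite{DS}, Chapter 15), an $L^1$-limit of uniformly integrable martingales which are stochastic integrals of $S$ is again such an integral. This gives (\ref{W}). In a general model one argues in the same way with all bounded $\F_s$-measurable $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part 1 follows from Theorem \ref{t1} and Lemmas \ref{Llow} and \ref{Ltest}. Below, $Z^n$ and $Z$ are the density processes of $Q^n$ and $Q$.

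\emph{Part 2: prices.} Suppose that $m(P^n)\to m(P)$, and let $\zeta^n$ be the densities which Theorem \ref{t1} associates with $Q$. The variable
$$f(Z^n_T)+f(\zeta^n)-2f\big(\tfrac12(Z^n_T+\zeta^n)\big)$$
is non-negative. Its mean is at most $f(Q^n|P^n)+Ef(\zeta^n)-2m(P^n)$, which tends to $0$. By tightness and strict convexity, $Z^n_T-\zeta^n\to0$ in probability. So $(X^n,Z^n_T)\Rightarrow(X,Z_T)$. The means of $Z^n_T$ and of $f(Z^n_T)$ converge to those of their limits, so $\Phi(Z^n_T)$ is uniformly integrable. In particular (\ref{price}) holds.

Conversely, assume (\ref{price}), and apply Lemma \ref{Llow} to a subsequence realising $\liminf m(P^n)$. For bounded continuous $g\geq0$, Fatou's lemma gives $E[Z^*_Tg]\leq E[Z_Tg]$. So $Z^*_T\leq Z_T$. For superlinear $f$ equality holds, and a sublinear $f$ is decreasing. In both cases $\liminf m(P^n)\geq Ef(Z^*_T)\geq m(P)$.

\emph{Part 2: portfolios.} In discrete time we take $\varphi^n$ constant over each trading period. Given $\eta>0$, choose an elementary gain $\int_0^TH\cdot dS$ at $L^1(Q)$-distance less than $\eta$ from $W_T-W_0$. Put
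$$M^n=\int(\varphi^n-H(X^n))\cdot dS^n.$$
By (\ref{young}), $Z^n_TW^n_T$ is uniformly integrable. So is $Z^n_TS^{n,i}_{t\wedge T_k}$, since these variables and their limit have mean $1$. Thus $W^n_0\to W_0$, and $E_{Q^n}|M^n_T|<\eta$ for large $n$. Burkholder's weak type inequality \cite{Bu} gives
$$Q^n([M^n,M^n]_T>\eta)\leq3\sqrt\eta .$$
Since $Z_T>0$, $(P^n)$ is contiguous to $(Q^n)$. So $[M^n,M^n]_T\to0$ in $P^n$-probability as $n\to\infty$ and then $\eta\to0$.

Truncate the jumps of $[M^n,M^n]$ at $1$. By Lenglart's inequality, the compensator of the resulting process also tends to $0$. It equals $\int q(\tau^n_{t-},v_t)dA^n_t$, where
$$v^i=(\varphi^{n,i}-H^i(X^n))S^{n,i}_-,\qquad q(\tau,v)=v\cdot cv+\int((v\cdot r)^2\wedge1)\,d\nu.$$
The function $q$ is non-decreasing along rays. For small $v$ we have $q(\tau,v)\geq\tau((v\cdot\chi)^2)$, and by Lemma \ref{L1} this quadratic form is positive definite, uniformly on compact subsets of $\mathcal T$. Hence $\varphi^n-H(X^n)\to0$ in measure, in the same iterated limit. The same argument applies to $\varphi-H$. Since $(X^n,H(X^n))\Rightarrow(X,H)$ for each $H$, the assertion follows.

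\emph{Part 3.} The first assertion is contained in Lemma \ref{Llow}. From $\lambda\xi_nZ^n_T\leq f(Z^n_T)+f^*(\lambda\xi_n)$ we get
$$E_{Q^n}[\xi_n;\xi_n>M]\leq\lambda^{-1}\big(C+E[f^*(\lambda\xi_n)^+;\xi_n>M]\big).$$
Letting $M\to\infty$ and then $\lambda\to\infty$, we see that $\xi_n$ is uniformly integrable under $Q^n$. So is $|S^n_{T_k}|\leq k(1+\xi_n)$, and hence $E_{Q^*}S^i_{T_k}=1$. A supermartingale with constant mean is a martingale, so $Q^*$ is a martingale measure. Since $f(Q^*|P)\leq m(P)$, it is the $f$-minimal one.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t4}}

In the next two lemmas, $Q\sim P$ is the $f$-minimal measure of the limiting model and $Z$ is its density process.

\begin{lemma}\label{Lcd}
Condition (c) implies condition (d).
\end{lemma}

\begin{proof}
Let $M$ be $\chi\circ X$ minus its $Q$-compensator. It is a $Q$-local martingale with bounded jumps. Under $Q$ we have $d\langle S^i,M^k\rangle=S^i_-\Gamma_{ik}dt$, where $\Gamma$ is the positive definite matrix (\ref{Gam}) for $\theta=0$ and the Girsanov parameters of $Q$.

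Fix $v\in\R^d$ and a predictable set $B$ on which $\varphi$ is bounded. Put
$$a=\frac{I_B}{1+|\Gamma^{-1}v|},\qquad N=\int_0^{\cdot\wedge\sigma}a\,\Gamma^{-1}v\cdot dM,$$
where the localising time $\sigma$ is such that $N$ is bounded and $\sup_{t\leq\sigma}|W_t|\in L^1(Q)$. Then $d\langle S^i,N\rangle=av_iS^i_-dt$ on $[0,\sigma]$, and
$$E_Q[W_TN_T]=E_Q\int_0^\sigma a\sum_iv_i\varphi^iS^i_-\,dt.$$

Take $v=-e_i$. For small $\ep>0$, the process $Z(1+\ep N)$ belongs to $\mathcal D$. By (\ref{foc}), $E_Q\int_0^\sigma a\varphi^iS^i_-dt\geq0$. As $B$ and $\sigma$ are arbitrary, $\varphi^i\geq0$.

For sublinear $f$, take also $v=\mathbf 1$ and $Z'=Z(1+\ep N-\ep\int_0^{\cdot\wedge\sigma}a\,dt)$. For small $\ep$, $Z'$ is a positive supermartingale and the $Z'S^i$ are local martingales. So $Z'\in\mathcal D$, and (\ref{foc}) gives $E_Q\int_0^\sigma a(\varphi\cdot S_--W_-)dt\leq0$. Hence $\varphi\cdot S_-\leq W_-$.
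\end{proof}

The converse uses a pasting argument of the kind found in \cite{KSt} and \cite{S}.

\begin{lemma}\label{Ldc}
Condition (d) implies condition (c).
\end{lemma}

\begin{proof}
Let $Z'\in\mathcal D$ with $E\Phi(Z'_T)<\infty$, and put $\varphi^0=W_--\varphi\cdot S_-$. On each predictable set where $\varphi^0$ and $\varphi$ are bounded, integration by parts gives
$$d(Z'W)=\varphi^0dZ'+\sum_i\varphi^id(Z'S^i).$$
For superlinear $f$, $Z'$ is a martingale. For sublinear $f$, $\varphi^0\geq0$. We may choose $\varphi$ so that the inequalities in (d) hold everywhere, since changing it on a $dt\times dP$-null set does not change $W$. So $Z'W$ is a $\sigma$-supermartingale.

A non-negative $\sigma$-supermartingale with integrable initial value is a supermartingale \cite{Kal}. Hence $Z'W$ is a supermartingale as soon as it is bounded below by a martingale. For sublinear $f$ we have $W\geq0$. For superlinear $f$, let $B\in\F_t$ and apply (\ref{foc}) to the density $Z_TI_{B^c}+Z_t(Z^0_T/Z^0_t)I_B$, which has finite divergence by (\ref{R}). This gives $W_t\geq E[(Z^0_T/Z^0_t)W_T|\F_t]$. By (\ref{young}), (\ref{R}) and Jensen's inequality,
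$$Z'_tW_t\geq-E\big[Z'_t(Z^0_T/Z^0_t)f'(Z_T)^+\big|\F_t\big]\geq-C\,E[\Phi(Z'_T)+\Phi(Z_T)|\F_t],$$
which is the required bound.

Thus $E[Z'_TW_T]\leq W_0=E[Z_TW_T]$. Since $f(Z'_T)\geq f(Z_T)-W_T(Z'_T-Z_T)$, we get $Ef(Z'_T)\geq m(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The test sequence converges, so (a) implies (b). By parts 1 and 2 of Theorem \ref{t2}, (b) implies (c) and (c) implies (a). Lemmas \ref{Lcd} and \ref{Ldc} give the equivalence with (d).
\end{proof}

For Theorem \ref{t4}, we turn a supermartingale measure into a martingale measure without increasing its divergence. The idea is to let the asset follow its physical law for just enough of the time to cancel the negative drift.

\begin{lemma}\label{Lclock}
In the setting of Theorem \ref{t4}, let $Q'$ be a supermartingale measure of finite divergence. If $0<\mu<\infty$, there is a martingale measure $\tilde Q$ with $f(\tilde Q|P)\leq f(Q'|P)$. If $\mu=\infty$, then $m(P)\leq f(Q'|P)$.
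\end{lemma}

\begin{proof}
Let $0<\mu<\infty$. By Girsanov's theorem, there is a predictable $\kappa\geq0$ such that $S\exp(\int\kappa\,dt)$ is a $Q'$-local martingale. We extend it by $0$ after $T$. Take two copies of the canonical space, with coordinate processes $X'$ and $X''$, and put
$$\alpha_t=\inf\Big\{s:\ s+\frac1\mu\int_0^s\kappa_u(X')\,du>t\Big\},\qquad\tilde X_t=X'_{\alpha_t}+X''_{t-\alpha_t}.$$
Both $\alpha_t$ and $t-\alpha_t$ are continuous and non-decreasing, and $\alpha_t$ is a stopping time for $X'$. Let $\mathcal G_t$ be generated by $\F'_{\alpha_t}$ and by $X''$ stopped at $t-\alpha_t$.

Under a product measure, let $M'$ and $M''$ be martingales on the two factors, both bounded or both non-negative. Then $M'_{\alpha_t}M''_{t-\alpha_t}$ is a $(\mathcal G_t)$-martingale. To see this, first fix $X'$, which makes the time change of $M''$ deterministic, and then apply optional sampling to $M'$. By stopping, the product is a local martingale when $M'$ is one.

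Under $P\otimes P$, take $e^{iuX_t}/Ee^{iuX_t}$ on both factors. It follows that $\tilde X$ has law $P$. Under $Q'\otimes P$, take $M'=S'\exp(\int\kappa\,dt)$ and $M''_t=S''_te^{-\mu t}$. Since $\int_0^{\alpha_t}\kappa\,du=\mu(t-\alpha_t)$ a.s., the process $\exp\tilde X$ is a local martingale. It is localised by its own passage times, so it remains a local martingale in its own filtration. The law $\tilde Q$ of $\tilde X$ under $Q'\otimes P$ is thus a martingale measure. By Jensen's inequality,
$$f(\tilde Q|P)\leq f(Q'\otimes P\,|\,P\otimes P)=f(Q'|P).$$

If $\mu=\infty$, let $P_k$ be $P$ conditioned on the absence of jumps larger than $k$ on $[0,T]$. It is the law of a L\'evy process whose risk premium is finite, and positive for large $k$. The same construction with $Q'\otimes P_k$ gives $m(P)\leq f(Q'\otimes P_k|P\otimes P)$. The densities $dP_k/dP$ are uniformly bounded and tend to $1$, so the right-hand side tends to $f(Q'|P)$.
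\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Theorem \ref{t2}, each limit point $Q^*$ along the test sequence is a supermartingale measure which attains $\um(P)$.

If $\mu=0$, then $P$ is $f$-minimal and $\um(P)=m(P)=f(1)$. If $\mu>0$, Lemma \ref{Lclock} applied to $Q^*$ gives $m(P)=\um(P)$, and gives a minimiser when $\mu<\infty$. In these cases prices are continuous by Theorem \ref{t3}.

If $\mu<0$, then $P$ is a supermartingale measure. So $\um(P)=f(1)$, and $Q^*=P$ by strict convexity. As $P$ is not a martingale measure, (\ref{price}) fails.
\end{proof}

\begin{exple}\label{ex1}
Consider the Black-Scholes model with $d=d'$ assets, an invertible covariance matrix $c$ and a vector $\mu$ of excess returns. Here $W_t=F(t,Z_t)$ with $\partial_zF<0$, and
$$\varphi^iS^i=-Z\,\partial_zF(t,Z)\,(c^{-1}\mu)_i.$$
For every superlinear $f$, the Black-Scholes prices are therefore continuous if and only if all coordinates of $c^{-1}\mu$ are non-negative. This can fail for correlated assets whose risk premia are all positive. For $f(y)=-y^q$, $0<q<1$, the optimal proportions of wealth are $(1-q)c^{-1}\mu$. Prices are then continuous if and only if these proportions are non-negative and their sum is at most $1$. If $d=1$ and $\mu<0$, prices are discontinuous for every $f$ considered here.
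\end{exple}

\begin{exple}
Let $X$ be a NIG$(\alpha,\beta,\delta,\mu_0)$ process. Its risk premium is $+\infty$ if $\beta+1>\alpha$, and otherwise
$$\mu=\mu_0+\delta\Big(\sqrt{\alpha^2-\beta^2}-\sqrt{\alpha^2-(\beta+1)^2}\Big).$$
If $0\leq\mu<\infty$ and $f$ is superlinear, Theorem \ref{t4} gives (\ref{price}) for all L\'evy processes, and all random walks with vanishing time step, which converge to $X$ in law. No moment condition on them is needed. The discontinuities in Examples 1, 2 and 4 of \cite{CV} all occur at limits with $\mu<0$, as the theorem requires.
\end{exple}

\begin{exple}\label{ex3}
Let $f(y)=1/y$, so that $f(0)=\infty$, and let $X_t=B_t-t/2$ with $B$ a Brownian motion. Then $Q=P$ and $\varphi=0$, so (d) holds. Let $X^n$ be $X$ plus independent jumps of size $2\ln n$ arriving at rate $1/n$. By \cite{JKM}, the minimal measure has Girsanov parameters $\beta_n$ and $Y_n=(1-2\beta_n(n^2-1))^{-1/2}$, where
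$$\beta_n+\frac{n^2-1}{n}\,Y_n=0.$$
Hence $\beta_n\to-2^{-1/3}$, and the jump intensity $Y_n/n$ tends to $0$. The prices converge to expectations for a geometric Brownian motion with mean rate of return $-2^{-1/3}$, so (\ref{price}) fails.
\end{exple}

\end{document}
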